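\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\der}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\fra}{\mathfrak{a}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\title[Hadamard states as smooth vectors]{Hadamard states as the smooth vectors of the scattering matrix}
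\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the smooth vectors of the scattering matrix that implements compactly supported metric perturbations of the Klein--Gordon field on a globally hyperbolic spacetime. For positive mass they are exactly the Hadamard vectors, as conjectured by Strohmaier. For mass zero the conjecture fails, and the smooth vectors are those that are Hadamard for the gradient of the field. For every finite $k$, a vector is of class $C^k$ if and only if it lies in the domain of the $k$-th power of each smeared stress energy tensor. As tools we prove essential self-adjointness of the stress energy tensor for arbitrary real test tensors, and local energy bounds of all orders.
\end{abstract}

\maketitle

\section{Introduction}

A quantum field on a spacetime without symmetries has no Hamiltonian, so there is no obvious way to say that a state has finite energy to all orders. The accepted substitute is the Hadamard condition, which prescribes the singularities of the two-point function. One may ask whether this condition can be read off from the way a state reacts to a change of the gravitational field.

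Strohmaier \cite{S} gave this question a precise form. In his framework a compactly supported change of the metric is implemented by a unitary scattering matrix, whose derivative is the stress energy tensor (compare \cite{BFV}). Extending work of Dimock and Wald \cite{Dim,Wald}, he shows that the scattering matrix of the Klein--Gordon field exists in the Fock space of any pure quasifree Hadamard state. He also shows that it is a smooth function of the metric on the Wightman domain, which is spanned by the field polynomials applied to the Fock vacuum. He conjectures that smoothness with respect to the scattering matrix characterises Hadamard states. In this paper we settle the conjecture and identify the vectors of each finite degree of smoothness.

A special case explains why such a statement can hold. Suppose the spacetime is ultrastatic with compact Cauchy surfaces. Stretching a time interval by an amount $s$ is then a compactly supported change of the metric. In the ground state representation its scattering matrix is $e^{\rmi sH}$ up to a phase, so a smooth vector has finite energy moments. In general the Hamiltonian $H$ must be replaced by a smeared energy density $T$. This operator is not conserved, and it degenerates at the edge of the support of the smearing function. We show that a suitable $T$ nevertheless bounds the fields in a smaller region to all orders, as a Hamiltonian would. The reason is that its iterated commutators with these fields are at most quadratic, and are bounded at the classical level by the smeared energy. Such classical inequalities survive quantisation up to an additive constant.

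The closest earlier converse to the Hadamard condition is due to Fewster and Verch \cite{FV}. For a class of pure quasifree states on spatially compact ultrastatic slabs they derive it from finite fluctuations of the Wick squares of all time derivatives of the field. Essential self-adjointness of the smeared stress energy tensor was proved by Sanders for ground states on stationary spacetimes \cite{San13}. For general quasifree Hadamard states, and smearing functions that are sums of squares, he reduced it to a one-particle problem \cite{San12}; it is recorded as open in \cite{San24}. The latter paper bounds a single smeared massive field by the square root of a smeared energy density, and so contains the lowest order case of our energy bounds. Local energy bounds for chiral conformal theories appear in \cite{CTW}.

{\bf Summary of main results:}
The smooth vectors are the Hadamard vectors if the mass is positive, and form an explicitly described larger space if it vanishes (Theorem \ref{main}). The $C^k$-vectors are those in the domain of the $k$-th powers of the stress energy tensor, and locally one energy density suffices (Theorem \ref{finite}). Both statements are local and need no compactness or symmetry of the spacetime. For positive mass the characterisation extends to all regular states of the Weyl algebra (Theorem \ref{states}). Section \ref{sec:had} constructs quadratic operators on Hadamard vectors, Section \ref{sec:bounds} proves self-adjointness and the energy bounds, and Section \ref{sec:smooth} proves the main theorems. As in \cite{S} the field is minimally coupled. Our proof uses positivity of the classical energy density and does not cover other couplings.

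\subsection{Conventions}
The signature is $(+,-,\ldots,-)$, and inner products are conjugate linear in the first argument. For Cauchy data, $\|\cdot\|_r$ is the norm of $H^{r+\frac12}\oplus H^{r-\frac12}$. Orders of matrix-valued operators refer to this scale. Estimates in these norms are meant for data supported in an arbitrary fixed compact set, on which the constant in $\lesssim$ may depend. We write $A\equiv A'$ if $A-A'$ has a smooth kernel. A sequence is \emph{rapidly decreasing} if it is $O(j^{-N})$ for all $N$. The trace norm is denoted by $\|\cdot\|_{\tr}$.

\section{Mathematical setting and formulation of results}

\subsection{The field and its scattering matrix}
Let $(M,g)$ be a connected globally hyperbolic spacetime of dimension $d+1\geq2$. Let $m\geq0$ and $P=\Box+m^2$, and let $G$ be the retarded minus the advanced fundamental solution. Fix a smooth spacelike Cauchy surface $\Sigma$. Fix also a foliation $M=\R\times\Sigma$ by such surfaces with $\Sigma=\{t=0\}$ \cite{BS}, and let $\nu$ be its unit conormal. We identify solutions of $Pu=0$ with their Cauchy data $(u_0,u_1)$ on $\Sigma$, and put
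$$
\calS=C_0^\infty(\Sigma,\C^2),\qquad \sigma(u,w)=\int_\Sigma(u_1w_0-u_0w_1).
$$
Then $\sigma(Gf,w)=\int_Mfw$. Transposes are defined by $\sigma(Au,w)=\sigma(u,A^tw)$.

Fix a pure quasifree Hadamard state. It is described by a real operator $J$ with $J^2=-1$ on the completion $\frh$ of $\calS$ in the inner product $\langle u,w\rangle=\sigma(J\bar u,w)$. Put $p=\frac12(1-\rmi J)$ and $\bar p=1-p$, and let $\calF$ be the bosonic Fock space over $p\frh$, with vacuum $\Omega$. The field is
$$
\phi(u)=a^*(pu)+a(p\bar u),\qquad \Phi(f)=\phi(Gf),\qquad [\phi(u),\phi(w)]=-\rmi\sigma(u,w).
$$
Its two-point function is $\omega_2(u,w)=-\rmi\sigma(u,pw)$. For real $u$ we regard $\phi(u)$ as a self-adjoint operator and set $B(u)=e^{\rmi\phi(u)}$, so that $B(u)^*\phi(w)B(u)=\phi(w)+\sigma(w,u)$. The Wightman domain $\calF_0$ is the span of the vectors $\phi(u_1)\cdots\phi(u_n)\Omega$ with $u_j\in\calS$.

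To include mixed states we let all operators act on $\calH=\calF\otimes\calK$, where $\calK$ is any nonzero separable Hilbert space. We write $\calD_0$ for the algebraic tensor product of $\calF_0$ and $\calK$. Statements about $\calD_0$ will be proved for $\calK=\C$, since they carry over by tensoring.

Let $\mathcal M$ be the connected component of $g$ among the globally hyperbolic metrics that agree with $g$ outside a compact set. For $g'\in\mathcal M$ and a solution $u$, take the $g'$-solution that equals $u$ in the far future. Let $W(g')u$ be the $g$-solution that equals this one in the far past. By \cite[\S4.7]{S} there is a unique unitary $U(g')$ on $\calF$ with
$$
U(g')\phi(u)U(g')^*=\phi(W(g')u),\qquad\langle\Omega,U(g')\Omega\rangle>0 .
$$
This is the scattering matrix.

\subsection{The results}
Fix a nonempty connected open set $C\subset\Sigma$, and let $\calO$ be its domain of dependence. The main case is $C=\Sigma$ and $\calO=M$. A \emph{family} will be a smooth family $g_s\in\mathcal M$, with $s$ in an open subset of some $\R^n$, such that $g_s-g$ is supported in a fixed compact subset of $\calO$.

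\begin{definition}
A vector $v\in\calH$ is a \emph{$C^k$-vector in $\calO$} if $s\mapsto U(g_s)v$ is of class $C^k$ for every family.
\end{definition}

\begin{definition}\label{defhad}
A vector $v\in\calH$ is a \emph{Hadamard vector in $\calO$} if
\begin{enumerate}
\item[(i)] $v\in\dom\big(\Phi(f_1)\cdots\Phi(f_n)\big)$ for all $n$ and all real $f_j\in C_0^\infty(\calO)$;
\item[(ii)] the form $\langle v,\Phi(f_1)\Phi(f_2)v\rangle-\|v\|^2\omega_2(Gf_1,Gf_2)$ is given by a smooth function on $\calO\times\calO$.
\end{enumerate}
It is a \emph{Hadamard vector for $\der\Phi$} if this holds with the test functions restricted by $\int_Mf=0$, that is, restricted to divergences. We denote by $\calD$ the set of Hadamard vectors in $\calO$ if $m>0$, and the set of Hadamard vectors for $\der\Phi$ in $\calO$ if $m=0$.
\end{definition}

Thus a Hadamard vector defines a state that has all its $n$-point functions and whose two-point function is of Hadamard form. By \cite{San10} such a state satisfies the microlocal spectrum condition.

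\begin{theorem}\label{main}
The $C^\infty$-vectors in $\calO$ are exactly the elements of $\calD$. In particular, for $m>0$ they are the Hadamard vectors. For $m=0$ there are $C^\infty$-vectors that are not Hadamard vectors.
\end{theorem}

The parallel transport of \cite[\S4.8]{S} from $g''$ to $g'$ is $U(g')U(g'')^*$. For $\calO=M$ we shall see that $U(g'')\calD=\calD$. The metric-dependent dense sets used in \cite{S} may therefore all be replaced by the single space $\calD$, and by no larger one.

For a real symmetric two-tensor $h$ with compact support in $\calO$ we consider the normally ordered operator
$$
T(h)=\frac12\int_Mh_{jk}\,{:}T^{jk}{:}\,,\qquad T_{jk}(u)=\partial_ju\,\partial_ku-\tfrac12g_{jk}\big(g^{-1}(\der u,\der u)-m^2u^2\big).
$$
It is defined on $\calD$ by point splitting, see \eqref{defQ}, and we use the same symbol for its closure. Up to a sign convention it is the connection one-form of \cite{S} at $g$.

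\begin{theorem}\label{finite}
Each $T(h)$ is essentially self-adjoint on $\calD_0$. It maps $\calD$ to itself, and all its powers are essentially self-adjoint on $\calD$. For $v\in\calH$ and $k\in\mathbb N$ the following are equivalent.
\begin{enumerate}
\item[(a)] $v$ is a $C^k$-vector in $\calO$.
\item[(b)] For every $h$ the map $s\mapsto U(g+sh)v$ is of class $C^k$ near $s=0$.
\item[(c)] For every $h$ we have $v\in\dom T(h)^k$.
\end{enumerate}
Moreover, for each compact $L\subset\calO$ there is one $h=\beta\,\nu\otimes\nu$, with $0\leq\beta\in C_0^\infty(\calO)$, that has the following property. For all $k$, all $v\in\dom T(h)^k$ and all families supported in $L$, the map $s\mapsto U(g_s)v$ is of class $C^k$.
\end{theorem}

Let $\calA(C)$ be the von Neumann algebra on $\calF$ generated by the $B(u)$ with $u$ supported in $C$. A state on the Weyl algebra is \emph{locally normal} if it defines a normal state on $\calA(C)$ for every relatively compact $C$. The scattering matrices lie in these algebras, so they act in the GNS representation of such a state. We call a regular state \emph{Hadamard} if its GNS vector satisfies (i) and (ii) of Definition \ref{defhad} with $\calO=M$.

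\begin{theorem}\label{states}
Let $m>0$. A regular state on the Weyl algebra is Hadamard if and only if it is locally normal and its GNS vector is a $C^\infty$-vector in $M$.
\end{theorem}

\subsection{Results that we use}
The following facts are taken from \cite[\S\S4.2--4.8 and Appendix C]{S}. See also \cite{GW} for (M1), and \cite{S2} for the microlocal structure of parameter dependent Cauchy evolutions. In \cite{S} the Cauchy surface precedes the perturbation. The general case follows by conjugating with the unperturbed evolution.

\begin{enumerate}
\item[(M1)] $J$ is a pseudodifferential operator of order $0$ with principal symbol $\left(\begin{smallmatrix}0&-|\xi|^{-1}\\|\xi|&0\end{smallmatrix}\right)$. The space $\frh$ embeds continuously in $H^{1/2}_{\mathrm{loc}}\oplus H^{-1/2}_{\mathrm{loc}}$. On data supported in a fixed compact set its norm is equivalent to $\|\cdot\|_0$. If $J_0$ is a real, properly supported operator on $C$ with $J_0\equiv J$, then $JJ_0\equiv-1$. We fix such a $J_0$ and put $p_0=\frac12(1-\rmi J_0)$.

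\item[(M2)] Let $g_s$ be a family supported in $L$, and put $W_s=W(g_s)$. The kernels of $W_s^{\pm1}-1$ are supported in $K\times K$, where $K=(J^+(L)\cup J^-(L))\cap\Sigma$ is a compact subset of $C$. The commutators $[W_s^{\pm1},J]$ are smooth families of smoothing operators. The operators $W_sp_0$ form a smooth family of Fourier integral operators of order $0$ associated with canonical graphs, and the $W_s^{-1}p_0$ form such a family for the inverse graphs. For $g_s=g+sh$ we have $\partial_sW_s|_{s=0}=G\dot P$, where $\dot P=\partial_sP_{g_s}|_{s=0}$.

\item[(M3)] For every family and every $\psi\in\calF_0$ the map $s\mapsto U(g_s)\psi$ is smooth.
\end{enumerate}

\section{Hadamard vectors and quadratic operators}\label{sec:had}

\subsection{A description of Hadamard vectors}
Let $\calV$ be the image under $G$ of the test functions that occur in the definition of $\calD$. It consists of the smooth data with compact support in $C$, subject to $\sigma(u,1)=0$ if $m=0$. Here $1$ is the constant solution. If $m>0$ put $\Pi u=u$. If $m=0$ fix real smooth data $u_*$, compactly supported in $C$, with $\sigma(u_*,1)=1$, and put $\Pi u=u-\sigma(u,1)u_*$.

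The operator $q=\Pi\bar p_0$ maps into $\calV$. By (M1) and the identity $\|pw\|^2=-\rmi\sigma(\bar w,pw)$,
\begin{equation}\label{qprop}
q+\bar q=\Pi,\qquad q\equiv\bar p,\qquad q^t\equiv\bar q,\qquad q^tq\equiv0,\qquad\|pqu\|\lesssim\|u\|_{-N}\ \text{ for all }N .
\end{equation}
One should think of $\phi(qu)$ as a localised annihilation operator.

For every compact $K\subset C$ there is a \emph{frame}. By this we mean real smooth data $e_j,e_j'$, supported in a common compact subset of $C$, such that
\begin{equation}\label{frame}
u=\sum_j\sigma(e_j',u)e_j\quad\text{if }\supp u\subset K,\qquad\|e_j\|_r+\|e_j'\|_r\leq c_r\,j^{(r+1)/d}\quad(r\in\R).
\end{equation}
To obtain one, embed a neighbourhood of $K$ in a closed Riemannian manifold, and multiply the Laplace eigenfunctions by a cutoff that equals one near $K$. The bounds follow from Weyl's law. We call a continuous linear map $A$ from smooth data to $\calH$ \emph{smoothing} if $\|Au\|\lesssim\|u\|_{-N}$ for all $N$. By \eqref{frame} this holds if and only if $\|Ae_j\|$ is rapidly decreasing for each frame.

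Let $\mathcal P$ be the common domain of all products $\phi(u_1)\cdots\phi(u_n)$ with real $u_j\in\calV$. Pairing with $\calD_0$ shows that on $\mathcal P$ the field is linear and satisfies the commutation relations, and we extend it complex linearly. The same pairing shows that $\phi(u_1)\cdots\phi(u_n)v$ has closed graph as a function of each $u_j$. It is therefore jointly continuous on data supported in a fixed compact set.

The next lemma is a form of the vector-valued Hadamard condition of \cite{SVW}, combined with the Cauchy--Schwarz argument of \cite{San10}.

\begin{lemma}\label{had}
A vector $v\in\mathcal P$ belongs to $\calD$ if and only if $u\mapsto\phi(qu)v$ is smoothing. In that case, for each $n$ and each compact set of supports, there is an $r$ such that
\begin{equation}\label{hadn}
\|\phi(w_1)\cdots\phi(w_n)\phi(qu)v\|\lesssim\|w_1\|_r\cdots\|w_n\|_r\|u\|_{-N}\qquad\text{for all $N$ and }w_i\in\calV .
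\end{equation}
The set $\calD$ is a linear space containing $\calD_0$. It is invariant under $\phi(w)$ for $w\in\calV$, under $B(w)$ for real $w\in\calS$, and under $U(g')^{\pm1}$ if $g'-g$ is supported in $\calO$.
\end{lemma}

\begin{proof}
The form $\kappa(a,b)=\langle v,\phi(a)\phi(b)v\rangle-\|v\|^2\omega_2(a,b)$ on $\calV$ is real and symmetric. A bisolution is smooth if and only if its Cauchy data are. Hence $v\in\calD$ if and only if $\kappa(\Pi\,\cdot,\Pi\,\cdot)$ has a smooth kernel on $C\times C$. If it has, then by \eqref{qprop}
$$
\|\phi(qu)v\|^2=\kappa(\overline{qu},qu)+\|v\|^2\|pqu\|^2\lesssim\|u\|_{-N}^2 .
$$
Conversely, suppose that $u\mapsto\phi(qu)v$ is smoothing. The Cauchy--Schwarz inequality gives $|\kappa(\Pi e_i,qe_j)|\lesssim i^cj^{-N}$, with $c$ independent of $N$. By reality the same holds for $\bar q$, and hence for $\Pi=q+\bar q$. By symmetry $\kappa(\Pi e_i,\Pi e_j)$ is then rapidly decreasing in both indices, so the kernel is smooth.

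For $A=\phi(w_1)\cdots\phi(w_n)$ we have
$$
\|A\phi(qe_j)v\|^2\leq\|A^*A\phi(qe_j)v\|\,\|\phi(qe_j)v\| .
$$
The first factor is at most $cj^c\prod_i\|w_i\|_r^2$, and the second is rapidly decreasing. This proves \eqref{hadn}.

Linearity is now clear. The inclusion $\calD_0\subset\calD$ and the invariance under $\phi(w)$ and $B(w)$ follow from \eqref{qprop} and the commutation relations, because $|\sigma(qu,w)|\lesssim\|u\|_{-N}$. Finally, let $U$ be a unitary that implements a bijection $W$ of $\calV$. Then
\begin{equation}\label{inv}
\phi(qu)Uv=U\phi(qW^{-1}u)v+U\phi([W^{-1},q]u)v .
\end{equation}
This is smoothing in $u$ whenever $W^{-1}$ is bounded in all the norms $\|\cdot\|_r$ and $[W^{-1},q]\equiv0$. By (M2) the maps $W(g')^{\pm1}$ have these properties. For $m=0$ they preserve $\calV$ because they fix the constants.
\end{proof}

\subsection{Quadratic operators}
Let $\frg$ be the space of real pseudodifferential operators $X$ of order $1$, with kernel compactly supported in $C\times C$, such that
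$$
X^t=-X,\qquad[X,J]\equiv0,\qquad X1=0\ \text{ if }m=0 .
$$
Such an operator maps smooth data into $\calV$ and defines a symmetric form $E_X(u,w)=\sigma(Xu,w)$. Those with kernel supported in $K\times K$ form a Fr\'echet space $\frg_K$. Its topology is given by the pseudodifferential seminorms of $X$ and the $C^\infty$-seminorms of the kernel of $[X,J]$.

The principal symbol of $X\in\frg$ commutes with that of $J$, which has simple eigenvalues. Any two such symbols therefore commute, and $\frg$ is a Lie algebra.

Transplant a neighbourhood of the support of $X$ to a closed manifold, and conjugate with $\mathrm{diag}((1+\Delta)^{1/4},(1+\Delta)^{-1/4})$, where $\Delta\geq0$ is the Laplacian. The principal symbol of $J$ then becomes the matrix of $\sigma$, so $X+X^*$ has order $0$. Thus $\partial_tu=Xu$ is a symmetric hyperbolic system, and $e^{tX}$ is a strongly continuous group on every Sobolev space \cite[Ch.~IV]{Tay}. If $X\in\frg_K$, the kernel of $e^{tX}-1$ is supported in $K\times K$. Duhamel's formula gives $[e^{tX},q]\equiv0$.

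For a family $g_s$ and a coordinate derivative $\partial$, (M2) gives
$$
X_s:=W_s^{-1}\partial W_s\equiv(W_s^{-1}p_0)\,\partial(W_sp_0)+(W_s^{-1}\bar p_0)\,\partial(W_s\bar p_0).
$$
Each summand composes two Fourier integral operators with mutually inverse canonical graphs. Hence $X_s$ is a smooth function of $s$ with values in $\frg_K$. In particular $X_h=G\dot P$ belongs to $\frg$, and an integration by parts gives
\begin{equation}\label{class}
E_{X_h}(u,u)=\int_M(\dot Pu)\,u=\int_Mh_{jk}T^{jk}(u).
\end{equation}

For $v',v\in\calD$ put $\kappa_{v',v}(a,b)=\langle v',\phi(a)\phi(b)v\rangle-\langle v',v\rangle\omega_2(a,b)$. By polarisation this symmetric form has a smooth kernel. Using $\sigma$ we regard $\kappa_{v',v}(\Pi\,\cdot,\Pi\,\cdot)$ as a smooth function on $C\times C$, and $E_X$ as a compactly supported distribution there. We define
\begin{equation}\label{defQ}
\langle v',Q(X)v\rangle=\tfrac12\,(E_X,\kappa_{v',v}),\qquad T(h)=Q(X_h).
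\end{equation}
On $\calD_0$ this is the usual normally ordered quantisation of $\frac12E_X$, as in \cite{BF}.

\begin{lemma}\label{quad}
For $X\in\frg$, formula \eqref{defQ} defines a symmetric operator $Q(X):\calD\to\calD$. For $u\in\calV$ and $Y\in\frg$ we have on $\calD$
$$
\rmi[Q(X),\phi(u)]=\phi(Xu),\qquad\rmi[Q(X),Q(Y)]\in Q([X,Y])+\R\mathbf 1 .
$$
The commutator $[X,J]$ extends to a trace class operator on $\frh$.
\end{lemma}

\begin{proof}
We have $X=qX+\bar qX$ and $\bar qX\equiv Xq^t=-(qX)^t$. Therefore
\begin{equation}\label{split}
X=qX-(qX)^t+R,
\end{equation}
where $R=-R^t$ has a smooth, compactly supported kernel and maps into $\calV$.

The operator $R$ is of trace class on $\frh$. So is $pqX$, because by \eqref{qprop} it factors through the embedding of $\|\cdot\|_{-1}$ in $\|\cdot\|_{-N}$ over a compact set, for any $N$. Since $p(qX)^t\bar p=(pqX\bar p)^t$, the operator $pX\bar p$ is of trace class. Hence so is $[X,J]=2\rmi(\bar pXp-pX\bar p)$.

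By \eqref{split} we have $E_X(u,u)=2\sigma(qXu,u)+\sigma(\Pi Ru,u)$. Expanding $Xu$ and $Ru$ in a frame gives
$$
E_X(u,u)=-\sum_j\big(2\sigma(Xe_j',u)\sigma(qe_j,u)+\sigma(\Pi e_j,u)\sigma(Re_j',u)\big).
$$
We write this as $\sum_j\sigma(a_j,u)\sigma(b_j,u)$ with $a_j,b_j\in\calV$. Every Sobolev norm of $a_j$ and $b_j$ is polynomially bounded in $j$. Each $b_j$ is either an element $qe_i$ or a term of the sequence $Re_i'$, which is rapidly decreasing in $C^\infty$. The series $\sum a_j\otimes b_j$ converges as a distribution, so
\begin{equation}\label{series}
Q(X)v=\frac12\sum_j\big(\phi(a_j)\phi(b_j)-\omega_2(a_j,b_j)\big)v
\end{equation}
in the sense of forms. By \eqref{hadn} and \eqref{qprop}, the terms are rapidly decreasing in norm, even after any field polynomial has been applied. Thus $Q(X)v\in\mathcal P$. The operator is symmetric because $E_X$ is real, and the first commutator follows term by term.

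To see that $Q(X)v\in\calD$, take any frame $e_l$ and write
$$
\phi(qe_l)Q(X)v=Q(X)\phi(qe_l)v+\rmi\phi(qXe_l)v+\rmi\phi([X,q]e_l)v .
$$
The last two terms are rapidly decreasing. For the first, \eqref{hadn} gives $\|\phi(a_j)\phi(b_j)\phi(qe_l)v\|\lesssim j^cl^{-N}$. We may also commute $\phi(b_j)$ to the right. The commutator $\sigma(b_j,qe_l)$ is rapidly decreasing in both indices by \eqref{qprop}, so we obtain the bound $l^cj^{-N}$ as well. As $c$ is independent of $N$, the sum over $j$ is rapidly decreasing in $l$.

Finally, the first commutator gives
$$
\rmi\big(\kappa_{Q(X)v',v}-\kappa_{v',Q(X)v}\big)(a,b)=\kappa_{v',v}(Xa,b)+\kappa_{v',v}(a,Xb)-\rmi\sigma(a,[p,X]b)\langle v',v\rangle .
$$
All of these kernels are smooth. Pairing with $\frac12E_Y$ and using $E_{[X,Y]}(u,u)=-2E_Y(Xu,u)$ yields the second commutator.
\end{proof}

\section{Self-adjointness and local energy bounds}\label{sec:bounds}

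\subsection{Self-adjointness}
For the general theory of quadratic Hamiltonians we refer to \cite{BD,Der}. Part (3) below is a quantum energy inequality in the spirit of \cite{Few,Hel}. It will be important that it applies to every nonnegative $E_X$, whether or not this form is presented as a sum of squares.

\begin{proposition}\label{sa}
Let $X\in\frg$ and $Q=Q(X)$.
\begin{enumerate}
\item $Q$ is essentially self-adjoint on $\calD_0$.
\item Every power of $Q$ is essentially self-adjoint on $\calD$.
\item If $E_X(u,u)\geq0$ for all real smooth $u$, then $Q\geq-\frac18\|[X,J]\|_{\tr}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The space $\calS_1=\calS+J\calS\subset\frh$ consists of smooth data. It is invariant under the strongly continuous group $e^{tX}$ on $\frh$, so it is a core for the generator. By Lemma \ref{quad}, the skew-symmetric operator $pXp+\bar pX\bar p$ differs from $X$ by a bounded operator. Its closure therefore generates a group, and so is skew-adjoint. Hence $b=-\rmi pXp$ is essentially self-adjoint on $p\calS$. It follows that $\der\Gamma(b)$ is essentially self-adjoint on each $n$-particle component of $\calF_0$.

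On $\calF_0$ we have $Q=\der\Gamma(b)+V+V^*$. Here $V$ creates two particles, with wave function given by the Hilbert--Schmidt operator $pX\bar p$. Thus $\|V\psi\|\lesssim(n+2)\|\psi\|$ for $n$-particle vectors $\psi$. Suppose that $w$ is an eigenvector of $(Q|_{\calF_0})^*$ with eigenvalue $\pm\rmi$. Its components $w_n$ lie in the domain of the closure of $\der\Gamma(b)$, and
$$
\der\Gamma(b)w_n+Vw_{n-2}+V^*w_{n+2}=\pm\rmi w_n .
$$
Pair with $w_n$, take imaginary parts and sum over $n\leq N$. The sum telescopes, and we get
$$
\frac1{N+2}\sum_{n\leq N}\|w_n\|^2\lesssim\sum_{n=N-1}^{N+2}\|w_n\|^2 .
$$
The right side is summable in $N$ and the left side is not, a contradiction.

(2) By (1), $Q$ is essentially self-adjoint on $\calD$. Let $u\in\calV$ be real and put $u_t=e^{tX}u$. The Weyl relations and \eqref{series} give, for $v\in\calD$,
$$
\partial_tB(u_t)v=\rmi B(u_t)\big(\phi(Xu_t)+\tfrac12E_X(u_t,u_t)\big)v=\rmi[Q,B(u_t)]v .
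$$
In integrated weak form this identity extends by closure to pairs of vectors $v',v\in\dom Q$. It follows that $\langle e^{\rmi tQ}v',B(u_t)e^{\rmi tQ}v\rangle$ is constant in $t$. Thus $e^{\rmi tQ}$ implements $e^{tX}$ on $\calV$, and by \eqref{inv} it preserves $\calD$. A dense subspace that is invariant under both $Q$ and $e^{\rmi tQ}$ is a core for every power of $Q$ \cite[Lemma 2.1]{Che}.

(3) The inequality is proved on $\calF_0$ in Appendix \ref{app:qei}. It extends to $\dom Q$ by (1).
\end{proof}

\subsection{Local energy bounds}
For compact $K\subset C$ let $\fra_K$ be the real span of $\mathbf 1$, of the $Q(Y)$ with $Y\in\frg_K$, and of the $\phi(u)$ with real $u\in\calV$ supported in $K$. Domains of powers of operators carry their graph norms.

\begin{theorem}\label{bounds}
For each compact $K\subset C$ there are $h=\beta\,\nu\otimes\nu$, with $0\leq\beta\in C_0^\infty(\calO)$, and $c\in\R$ such that $T=T(h)+c\geq1$ and the following hold.
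\begin{enumerate}
\item For every $k\geq0$, each $A\in\fra_K$ extends to a bounded operator $\dom T^{k+1}\to\dom T^k$. The map $Y\mapsto Q(Y)$ is continuous from $\frg_K$ to the norm topology of these operators.
\item $\|\phi(u)v\|\lesssim\|u\|_0\|T^{1/2}v\|$ for $v\in\calD$ and $u\in\calV$ supported in $K$.
\item $\|u\|_{1/2}^2\lesssim E_{X_h}(\bar u,u)+\|u\|_0^2$ for smooth $u$ supported in $K$.
\end{enumerate}
In particular $\|A_1\cdots A_kv\|\lesssim\|T^kv\|$ for all $k$, all $A_j\in\fra_K$ and all $v\in\dom T^k$.
\end{theorem}

We call such an operator $T$ \emph{adapted} to $K$.

\begin{proof}
\underline{Choice of $h$:}
If $m=0$, enlarge $K$ so that it contains $\supp u_*$. Choose open sets $K\subset C_0\Subset C_1\Subset C_2\Subset C$, with $C_1$ connected and smoothly bounded. Let $\beta(t,x)=\rho(t)\eta(x)$, where $0\leq\eta\in C_0^\infty(C)$ equals one on $C_2$, and $0\leq\rho\in C_0^\infty(-\epsilon,\epsilon)$ is not identically zero. Put $X=X_h$. By finite propagation speed its kernel is supported within distance $O(\epsilon)$ of the diagonal. We take $\epsilon$ so small that
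\begin{itemize}
\item $\supp h\subset\calO$;
\item $\overline{C_1}$ lies in the domain of dependence of $\{t\}\times C_2$ for $|t|\leq\epsilon$;
\item $X$ maps data supported in $C_0$ to data supported in a fixed compact subset of $C_1$.
\end{itemize}
For arbitrary smooth data, \eqref{class} gives
$$
|u|_E^2:=E_X(\bar u,u)=\frac12\int_M\beta\,\big(|\partial_\nu u|^2+|\nabla u|^2+m^2|u|^2\big),
$$
where $\nabla$ is the gradient along the leaves. The classical energy estimate bounds the energy in $C_1$ by the energy in $\{t\}\times C_2$. Integrating against $\rho$, we see that the energy in $C_1$ is $\lesssim|u|_E^2$. This proves (3). Using also Poincar\'e's inequality when $m=0$, we obtain
\begin{equation}\label{coer}
\inf_\lambda\|u-\lambda\|_{H^1(C_1)\oplus L^2(C_1)}\lesssim|u|_E .
\end{equation}
Here $\lambda$ runs through the constant solutions, so $\lambda=0$ if $m>0$. The Cauchy--Schwarz inequality $|\sigma(Xu,w)|\leq|u|_E|w|_E$ gives $\|Xu\|_{-1/2}\lesssim|u|_E$. Therefore
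\begin{equation}\label{Xb}
\|X^bu\|_{1/2-b}\lesssim|u|_E\qquad(b\geq1).
\end{equation}

\underline{Classical commutators:}
Call $Y\in\frg$ \emph{dominated} if $|E_Y(u,u)|\lesssim|u|_E^2$ for all real smooth $u$. Recall that $E_Y$ is unchanged when a constant solution is added to an argument. So by \eqref{coer}, $Y$ is dominated if its kernel is supported in $C_1\times C_1$.

Suppose that $R\in\frg$ has a smooth kernel supported in $C_1\times C_1$. Then every $\ad_X^jR$ is dominated. Indeed, its form is a linear combination of terms $\sigma(RX^bu,X^au)$. Each argument is controlled in some Sobolev norm on $C_1$, by \eqref{coer} if the exponent is zero and by \eqref{Xb} otherwise.

Now let $Y\in\frg$ have its kernel supported in $K'\times K'$, with $K'\subset C_0$ compact. Choose a real $\chi\in C_0^\infty(C_0)$ that equals one near $K'$, and write
$$
[X,Y]=Y'+R,\qquad Y'=\Pi\chi[X,Y]\chi\Pi^t .
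$$
By pseudolocality $R$ has a smooth kernel. Both $Y'$ and $R$ belong to $\frg$. The kernel of $Y'$ is again compactly supported in $C_0\times C_0$, and that of $R$ is supported in $C_1\times C_1$. Since $\ad_X^{j+1}Y=\ad_X^jY'+\ad_X^jR$, induction on $j$ shows that $\ad_X^jY$ is dominated for all $j$ and all such $Y$.

Similarly, let $w=X^ju$ with real $u\in\calV$ supported in $K$. Then $|\sigma(w,u')|\lesssim|u'|_E$, by \eqref{coer} if $j=0$ and by the Cauchy--Schwarz inequality if $j\geq1$. Hence the rank one operator $Y_w=\sigma(w,\cdot)w\in\frg$ is dominated.

\underline{Form bounds:}
By Proposition \ref{sa}(3) we can choose $c$ with $T\geq1$. If $Y$ is dominated, the same proposition applies to $c'X\pm Y$ for large $c'$ and gives $\pm Q(Y)\lesssim T$. Since $2Q(Y_w)=\phi(w)^2-\omega_2(w,w)$, we obtain $\phi(w)^2\lesssim T$, and hence $\pm\phi(w)\lesssim T$. For $j=0$ all the constants are uniform in $\|u\|_0\leq1$, because $\|[Y_u,J]\|_{\tr}\leq2\|u\|_\frh^2$. This proves (2).

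For $A\in\fra_K$ put $A_0=A$ and $A_{j+1}=\rmi[T,A_j]$. By Lemma \ref{quad} and the preceding step, $\pm A_j\lesssim T$ on $\calD$ for every $j$.

\underline{Operator bounds:}
We now use the standard commutator argument \cite[\S X.5]{RS}. Let $\calH_s$ be the scale of spaces with norms $\|T^sv\|$. By Proposition \ref{sa}(2), $\calD$ is dense in each of them. The form bounds say that $A_j:\calH_{1/2}\to\calH_{-1/2}$ is bounded. From $TA_j=A_jT-\rmi A_{j+1}$ it follows inductively that $A_j:\calH_{k+1/2}\to\calH_{k-1/2}$ is bounded for all $j,k\geq0$. Interpolation gives the first assertion of (1). The matrix elements \eqref{defQ} are continuous in $Y\in\frg_K$, so the second assertion follows from the closed graph theorem.
\end{proof}

\section{The smooth vectors of the scattering matrix}\label{sec:smooth}

\subsection{Vectors of class $C^k$}

\begin{proposition}\label{deriv}
Let $g_s$ be a family, let $K$ be as in \textup{(M2)}, and let $T$ be adapted to $K$. Put $U_s=U(g_s)$. For each coordinate derivative $\partial$ there is a smooth real function $c_s$ such that
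\begin{equation}\label{dU}
\partial U_sv=\rmi U_s\big(Q(X_s)+c_s\big)v,\qquad v\in\dom T .
\end{equation}
If $v\in\dom T^k$, then $s\mapsto U_sv$ is of class $C^k$.
\end{proposition}

\begin{proof}
By (M3), $D=-\rmi U_s^*\partial U_s$ is a symmetric operator on $\calF_0$. For $\psi',\psi\in\calF_0$ and $u\in\calS$ we have
$$
\langle U_s\psi',U_{s'}\phi(u)\psi\rangle=\langle U_s\phi(W_s^{-1}W_{s'}\bar u)\psi',U_{s'}\psi\rangle .
$$
Differentiating at $s'=s$ gives $\rmi[D,\phi(u)]=\phi(X_su)$ as forms on $\calF_0$. The normally ordered operator $Q(X_s)$ satisfies the same identity. Hence the symmetric operator $Z=D-Q(X_s)$ commutes weakly with all the $\phi(u)$. In particular
$$
\langle Z\psi',\phi(u)\Omega\rangle=\langle\phi(\bar u)\psi',Z\Omega\rangle .
$$
Both sides are continuous in $u\in\frh$. Taking $u\in\bar p\frh$ shows that $Z\Omega$ is orthogonal to the ranges of all creation operators. Thus $Z\Omega=c_s\Omega$, and weak commutation gives $Z=c_s$ on $\calF_0$. The function $c_s=-\rmi\langle U_s\Omega,\partial U_s\Omega\rangle$ is smooth by (M3).

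This proves \eqref{dU} on $\calD_0$, which is a core for $T$. By Theorem \ref{bounds}, $Q(X_s)$ is a smooth function of $s$ with values in the bounded operators $\dom T^{j+1}\to\dom T^j$, for every $j$. Hence the integrated form of \eqref{dU} extends to $\dom T$.

Now let $v_s$ be smooth with values in $\dom T^k$, where $k\geq1$. Then $\partial(U_sv_s)=U_sv_s'$, where $v_s'=(\rmi Q(X_s)+\rmi c_s+\partial)v_s$ is smooth with values in $\dom T^{k-1}$. As $U_s$ is strongly continuous, induction on $k$ shows that $U_sv_s$ is of class $C^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
The statements about self-adjointness are contained in Lemma \ref{quad} and Proposition \ref{sa}. Proposition \ref{deriv} gives the last assertion and the implication (c)$\Rightarrow$(a). The implication (a)$\Rightarrow$(b) is trivial.

We prove (b)$\Rightarrow$(c) by induction on $k$, the case $k=0$ being empty. Put $U_s=U(g+sh)$. Iterating \eqref{dU} gives, for $\psi\in\calD$,
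$$
U_s\psi=\sum_{j\leq k}s^jA_j\psi+O(s^{k+1}).
$$
Here $A_0=\mathbf 1$, and $j!A_j-(\rmi T(h))^j$ is a linear combination of products of fewer than $j$ operators $Q(Y)$ with $Y\in\frg$. Let $\sum s^jA_j'$ be the inverse of the formal power series $\sum s^jA_j$. Then $k!A_k'-(-\rmi T(h))^k$ is a linear combination of products of fewer than $k$ such operators.

All coefficients preserve $\calD$, so $U_s\sum_{j\leq k}s^jA_j'\psi=\psi+O(s^{k+1})$. By unitarity,
$$
U_s^*\psi=\sum_{j\leq k}s^jA_j'\psi+O(s^{k+1}).
$$
Suppose that $v$ satisfies (b). Comparing coefficients in $\langle U_s^*\psi,v\rangle=\langle\psi,U_sv\rangle$ gives $|\langle A_k'\psi,v\rangle|\lesssim\|\psi\|$. By the induction hypothesis $v\in\dom T^{k-1}$ for every adapted $T$. Theorem \ref{bounds} then gives $|\langle A\psi,v\rangle|\lesssim\|\psi\|$ for each product $A$ of fewer than $k$ operators $Q(Y)$. Hence $|\langle T(h)^k\psi,v\rangle|\lesssim\|\psi\|$ for all $\psi\in\calD$. Since $T(h)^k$ is essentially self-adjoint on $\calD$, we conclude that $v\in\dom T(h)^k$.
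\end{proof}

\subsection{Smooth vectors are Hadamard}
Call a seminorm on $\calD$ \emph{controlled} if it is $\lesssim\|T^kv\|$ for some $k$ and some adapted $T$. Any two adapted operators belong to a common $\fra_K$. So by Theorem \ref{bounds}, finite sums of controlled seminorms are controlled. For the same reason a controlled seminorm remains controlled after composition with an adapted $T$.

By Lemma \ref{had}, each $v\in\calD$ defines $\calH$-valued data $F_v\in C^\infty(C,\C^2\otimes\calH)$ through
$$
\sigma(u,F_v)=\phi(qu)v .
$$
Norms and quadratic forms of such data are defined by summing over an orthonormal basis of $\calH$.

\begin{lemma}\label{reg}
The seminorm $v\mapsto\|\chi F_v\|_r$ is controlled for every $\chi\in C_0^\infty(C)$ and every $r\in\R$.
\end{lemma}

\begin{proof}
For $r<-d/2$ this follows from Theorem \ref{bounds}(2), because the embedding of $\|\cdot\|_{-r}$ in $\|\cdot\|_0$ over a compact set is Hilbert--Schmidt. The same estimate applies when $q$ is replaced by a smoothing operator $R$ with values in $\calV$. It then shows that all local Sobolev norms of the data defined by $u\mapsto\phi(Ru)v$ are controlled. We write $\approx$ for equality up to such data.

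Let $T=Q(X)+c$ be adapted. We have $\phi(qu)T=T\phi(qu)+\rmi\phi(Xqu)$, together with $[X,q]\equiv0$ and $q(J_0^t-\rmi)\equiv0$. Therefore
\begin{equation}\label{Feq}
F_{Tv}\approx TF_v-\rmi XF_v,\qquad(J_0-\rmi)F_v\approx0 .
\end{equation}
Here $T$ acts on the values of $F_v$, while $X$ and $J_0$ act in the variable on $C$.

Assume the claim for some $r$ and all cutoffs. We prove it for $r+\frac12$. Given $\chi$, let $K\subset C$ be a compact neighbourhood of its support and take $T$ adapted to $K$. Let $\Lambda$ be a scalar pseudodifferential operator of order $r$ that is elliptic on $\supp\chi$ and has its kernel supported in $K\times K$. Put $Z=\Lambda F_v$, and let $\chi'\in C_0^\infty(C)$ equal one near the support of $X$.

The commutators $[\Lambda,X]$ and $[\Lambda,J_0]$ have orders $r$ and $r-1$. By \eqref{Feq} and the induction hypothesis, applied to both $v$ and $Tv$, there is therefore a controlled seminorm $|v|_*$ with
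$$
\|Z\|_0+\|TZ-\rmi XZ\|_0+\|\chi'(J-\rmi)Z\|_1\leq|v|_* .
$$
In the inner product of $\frh\otimes\calH$ we have
$$
\langle Z,TZ-\rmi XZ\rangle=\langle Z,TZ\rangle+E_X(\bar Z,Z)-\rmi\,\sigma\big(\overline{(J-\rmi)Z},XZ\big).
$$
The left side is $O(|v|_*^2)$. So is the last term, since $\|XZ\|_{-1}\lesssim\|Z\|_0$. As $T\geq0$, we obtain $E_X(\bar Z,Z)\lesssim|v|_*^2$. Theorem \ref{bounds}(3) now gives $\|Z\|_{1/2}\lesssim|v|_*$, and the elliptic estimate for $\Lambda$ completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $T(h)\calD\subset\calD$, every element of $\calD$ satisfies condition (c) of Theorem \ref{finite} for all $k$. It is therefore a $C^\infty$-vector.

Conversely, let $v$ be a $C^\infty$-vector. By Theorem \ref{finite} it lies in $\dom T^k$ for every $k$ and every adapted $T$. Hence $v\in\mathcal P$ by Theorem \ref{bounds}. Given $N$ and a compact set of supports, Lemma \ref{reg} provides $T$ and $k\geq1$ such that
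$$
\|\phi(qu)v'\|\lesssim\|u\|_{-N}\|T^kv'\|,\qquad v'\in\calD .
$$
We may assume that $T$ is adapted to a set containing the supports of the $qu$. As $\calD$ is a core for $T^k$, the inequality extends to $v'=v$. Thus $v\in\calD$ by Lemma \ref{had}.

Finally let $m=0$. Choose real $\chi_n\in C_0^\infty(C)$ such that each compact subset of $C$ lies in $\{\chi_n=1\}$ for large $n$. Put $u_n=(n\chi_n,0)$ and $v_n=B(u_n)\Omega$, tensored with a fixed unit vector of $\calK$. For fixed compact $K$ and large $n$, the operator $B(u_n)$ commutes with all $\phi(w)$ for which $w\in\calV$ is supported in $K$. The norms of field polynomials applied to $v_n$, and the estimates of Lemma \ref{had}, are therefore uniform in $n$. Hence $\sum c_nv_n\in\calD$ for every $(c_n)\in\ell^1$.

If all of these vectors belonged to $\dom\phi(u_*)$, the closed graph theorem would give $\sup_n\|\phi(u_*)v_n\|<\infty$. But $\langle v_n,\phi(u_*)v_n\rangle=\sigma(u_*,u_n)=n$ for large $n$. So one of them is a $C^\infty$-vector that violates Definition \ref{defhad}(i).
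\end{proof}

\begin{rem}
If $\Sigma$ is compact, we may take $K=C=\Sigma$ in Theorem \ref{bounds}. The $C^k$-vectors then form the space $\dom T^k$, for one operator $T$ and all $k$.

For $m>0$ and $v\in\calD$, the one-point function of $v$ has Cauchy data $2\,\mathrm{Re}\langle v,F_v\rangle$. Lemma \ref{reg} therefore gives $|\langle v,\Phi(x)v\rangle|\lesssim\|v\|\,\|T^kv\|$ for $x\in C$, with suitable $T$ and $k$. For our choice of smearing, this is a pointwise bound of the kind conjectured in \cite{San24} for higher dimensions.
\end{rem}

\subsection{General states}

\begin{proof}[Proof of Theorem \ref{states}]
Hadamard states are locally normal by Proposition \ref{ln} below. So it suffices to consider a locally normal state, with GNS representation $\varrho$ and GNS vector $\xi$.

Let $C$ be connected and relatively compact. If $g'-g$ is supported in $\calO$, then $W(g')$ fixes every element of $\frh$ that vanishes on $C$. These elements form the symplectic complement of the data supported in $C$. By Araki's duality theorem \cite{Ara} we have $U(g')\in\calA(C)$, as in \cite[\S4.8]{S}.

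On $\calA(C)$ the state is given by a vector $v\in\calF\otimes\ell^2$. The map $\varrho(A)\xi\mapsto(A\otimes1)v$ is an isometry that intertwines the two representations of $\calA(C)$. Hence $\xi$ is a Hadamard vector in $\calO$ if and only if $v$ is, and $\xi$ is a $C^\infty$-vector in $\calO$ if and only if $v$ is. For $v$ the two properties are equivalent by Theorem \ref{main}. Every compact subset of $M$ lies in such an $\calO$, and the theorem follows.
\end{proof}

\appendix

\section{A lower bound for quadratic operators}\label{app:qei}

We prove the inequality of Proposition \ref{sa}(3) for $\psi\in\calF_0$. Lower bounds for normally ordered quadratic Hamiltonians in an abstract setting can be found in \cite{Hel,BD,NNS,Der}. We include a short proof of the version that we need.

There is a finite dimensional $J$-invariant space $\mathcal L$ of real elements of $\calS+J\calS$ such that $\psi$ lies in the Fock space over $p\mathcal L$. Let $u_a$ be a real orthonormal basis of $\mathcal L$, and put
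$$
Z_a=\phi(Ju_a),\qquad J_{ab}=\langle u_a,Ju_b\rangle,\qquad A_{ab}=E_X(u_a,u_b).
$$
Then $[Z_a,Z_b]=-\rmi J_{ab}$ and $A\geq0$. The kernel $\kappa_{\psi,\psi}$ lies in $\mathcal L\otimes\mathcal L$. So in the state $\psi$ the operator $Q(X)$ has the same expectation value as
$$
Q_{\mathcal L}=\tfrac12\sum_aY_a^2-\tfrac14\tr A,\qquad Y=SZ,\quad S=A^{1/2}.
$$
Put $\tilde S=J^TSJ$ and $N_a=Y_a-\rmi(JY)_a$. The commutation relations give
$$
0\leq\sum_aN_a^*N_a=2\sum_aY_a^2-\tr(\tilde SS).
$$
Using the Powers--St{\o}rmer inequality $\tr(S-\tilde S)^2\leq\|S^2-\tilde S^2\|_{\tr}$ \cite{PS}, we obtain
$$
Q_{\mathcal L}\geq\tfrac14\big(\tr(\tilde SS)-\tr S^2\big)=-\tfrac18\tr(S-\tilde S)^2\geq-\tfrac18\|A-J^TAJ\|_{\tr}.
$$
The matrix $A$ is the compression of $-JX$ to $\mathcal L$. Hence $A-J^TAJ$ is the compression of $[X,J]$, and its trace norm is at most $\|[X,J]\|_{\tr}$. \qed

\section{Local normality of Hadamard states}

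For quasifree states the following is Verch's theorem \cite{Ver}. To treat general states we interchange the state locally with a second copy of the Fock vacuum. The idea of a local flip is borrowed from the theory of split inclusions \cite{DL}.

\begin{proposition}\label{ln}
Let $m>0$. Every Hadamard state $\omega$ on the Weyl algebra is locally normal.
\end{proposition}

\begin{proof}
Take $C=\Sigma$ and let $K\subset\Sigma$ be compact. Choose real cutoffs $\chi_1,\chi\in C_0^\infty(\Sigma)$ with $\chi_1=1$ near $K$ and $\chi=1$ near $\supp\chi_1$. Put
$$
Y_0=\tfrac12(\chi+J_0^t\chi J_0),\qquad Y=1+(1-\chi_1)(Y_0-1)(1-\chi_1).
$$
By (M1) we have $[Y_0,J]\equiv0$ and $Y\equiv Y_0$. The operator $Y=Y^t$ is real and of order $0$. Its kernel is compactly supported, and $Yu=u$ if $\supp u\subset K$. The first part of the proof of Lemma \ref{quad}, with the opposite sign in \eqref{split}, shows that $[Y,J]$ is of trace class on $\frh$.

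Define $A=\sin(\frac\pi2Y)$ and $A'=\cos(\frac\pi2Y)$ by their power series. These operators are bounded on $\frh$ and equal their transposes. They satisfy $A^2+A'^2=1$, and their commutators with $J$ are of trace class. Moreover $A$ maps smooth data to smooth data supported in a fixed compact set. The map $u\mapsto(Au,A'u)$ is symplectic, so
$$
\omega'(B(u))=\omega(B(Au))\,\langle\Omega,B(A'u)\Omega\rangle
$$
defines a regular state on the Weyl algebra over the real elements of $\calS+J\calS$. For $u$ supported in $K$ we have $Au=u$ and $A'u=0$, so $\omega'(B(u))=\omega(B(u))$.

Let $\kappa$ be the smooth difference between the two-point function of $\omega$ and $\omega_2$. The two-point function of $\omega'$ differs from $\omega_2$ by
$$
\kappa(Au,Aw)-\rmi\sigma\big(u,(A[p,A]+A'[p,A'])w\big).
$$
This is a trace class form on $\frh$. Hence $\sum_j\omega'(a^*(w_j)a(w_j))$ is bounded uniformly over all finite orthonormal families $w_j\in p\calS$. A regular state whose expected particle number is finite in this sense is normal in the Fock representation \cite[Theorem 5.2.14]{BR}. Thus $\omega'$ is normal. It agrees with $\omega$ on the Weyl operators supported in $K$, and $K$ was arbitrary.
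\end{proof}

\end{document}
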